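\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}
\newtheorem{corollaryx}[theoremx]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gr}{\operatorname{gr}}
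\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Singular varieties with torsion free differential forms]{Singular Cohen--Macaulay varieties with torsion free differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a reduced Cohen--Macaulay algebra of dimension $d$ over a field of characteristic zero. The extension of Berger's conjecture to higher dimensions, due to Arapura and H\"ubl, predicts that $R$ is regular as soon as its module $\Omega^d_R$ of top differential forms is torsion free. Gao has recently disproved the case $d=1$, but the product of a singular curve with a smooth variety of positive dimension always has torsion top forms. We disprove the conjecture in every dimension. For each $d$ we construct a non-normal affine domain $R$ of dimension $d$ for which all of $R,\Omega^1_R,\dots,\Omega^d_R$ are maximal Cohen--Macaulay modules. The ring is the total space of a family of curve singularities whose variation removes the torsion in every exterior degree up to $d$.
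\end{abstract}
\maketitle

\section{Introduction}

Let $\k$ be a field of characteristic zero and let $R$ be a reduced equidimensional $\k$-algebra of finite type and dimension $d$. Write $\Omega^p_R=\bigwedge^p\Omega_{R/\k}$. These modules are projective when $R$ is regular, and it is an old question whether the singularities of $R$ must show up as torsion in them.

For $d=1$, Berger \cite{Berger63} conjectured that $\Omega^1_R$ has torsion whenever $R$ is singular. This was proved for quasi-homogeneous curves \cite{Scheja}, smoothable curves \cite{Bassein} and curves of small deviation \cite{Ulrich}, and under various conditions on the conductor and the value semi-group \cite{CGW,HMM,MM}. A survey of the older results is \cite{BergerReport}.

In higher dimension the module $\Omega^1_R$ is not the right test, since it is torsion free for every normal hypersurface. The module of rank one is $\Omega^d_R$. Maitra and Mukundan recall in the introduction to \cite{MM} that Arapura \cite{Arapura} and H\"ubl \cite{Hubl} independently extended Berger's conjecture to Cohen--Macaulay rings. We use the following formulation.

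\begin{conjecturex}[Arapura, H\"ubl]\label{conj}
Let $R$ be a reduced Cohen--Macaulay local $\k$-algebra of dimension $d$ which is essentially of finite type or analytic. Then $R$ is regular if and only if $\Omega^d_R$ is torsion free.
\end{conjecturex}

In the analytic case one takes universally finite differentials \cite{Kunz}. For hypersurfaces, the torsion in all the modules $\Omega^p_R$ is described in \cite{Graf}.

Gao \cite{Gao} recently found a singular integral curve with torsion free differentials, which settles the case $d=1$ in the negative. This does not decide any other case. If $C$ is a singular curve, then $\Omega^2_C$ is a nonzero torsion module, and for $d\geq2$ the module $\Omega^d_{C\times\mathbb A^{d-1}}$ contains $\Omega^2_C\otimes_\k\Omega^{d-2}_{\mathbb A^{d-1}}$ as a direct summand. We know of no earlier counterexample with $d\geq 2$. Our main result gives one in each dimension, and with a much stronger conclusion.

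\begin{theoremx}\label{main}
Let $\k$ be a field of characteristic zero and let $d\geq1$. There is an affine $\k$-domain $R$ of dimension $d$ with the following properties.
\begin{enumerate}
\item The normalization of $R$ is a polynomial ring. The singular locus of $R$ is isomorphic to $\mathbb A^{d-1}$, and $R$ is not normal at any of its points.
\item For every $0\leq p\leq d$, the module $\Omega^p_R$ is maximal Cohen--Macaulay. In particular, $R$ is Cohen--Macaulay and $\Omega^1_R,\dots,\Omega^d_R$ are torsion free.
\end{enumerate}
\end{theoremx}

\begin{corollaryx}\label{maincor}
Conjecture \ref{conj} is false for every $d\geq1$, both for local domains essentially of finite type and for reduced analytic algebras. It remains false if all of $\Omega^1_R,\dots,\Omega^d_R$ are assumed to be maximal Cohen--Macaulay.
\end{corollaryx}

The range of $p$ cannot be enlarged, because $\Omega^{d+1}_R$ is a nonzero torsion module whenever $R$ is singular. The examples are not normal, and we do not settle the conjecture for normal rings (see Remark \ref{open}).

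We now describe the construction. A cone over a finite set of points has the torsion forms $y_a\,dy_b-y_b\,dy_a$. Gao chooses a cone satisfying a \emph{cubic identity}, which ensures that there is no other torsion in $\Omega^1$. He then perturbs the generators so that these forms no longer vanish on the normalization. We follow this plan, but the perturbation now depends on $d-1$ parameters, and there are further forms to be dealt with, such as
\[
y_a\,dy_b\wedge dy_c+y_b\,dy_c\wedge dy_a+y_c\,dy_a\wedge dy_b .
\]
The image of this form is quadratic in the perturbation. In dimension $d$ we need a product of $d$ perturbations, together with one generator, to stay outside the ring. At the same time the perturbations must preserve the quadratic equations of the cone up to higher order terms. Gao obtains the second property by perturbing just below the conductor, and then every product of two perturbations lies in the conductor.

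Our main new tool is Theorem \ref{local}, which achieves both properties for any number of factors. It is proved by repeatedly adjoining generators so as to force prescribed functions into the ring, while preserving a linear functional that detects the product. Each round creates new functions that must be forced into the ring, and a nilpotency argument stops the process.

Several ingredients come from recent work. The cubic identity, and the passage to a domain by placing all branches on one affine line, are from \cite{Gao}. Lopatkin \cite{Lopatkin} proved the cubic identity for the cone attached to the lattice of subspaces of a binary vector space, and computed the higher forms of algebras satisfying it. We use a variant of his cone over $\F_4$. Such rings are Rees algebras of M\"obius algebras; compare \cite{HuhWang}.

Section \ref{prelim} sets up these cones. Section \ref{sec:local} proves Theorem \ref{local}. In Section \ref{sec:global} we construct $R$ and prove Theorem \ref{main}.

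\section{Setting and Preliminaries}\label{prelim}

Throughout, $\k$ is a field of characteristic zero, and differentials are taken over $\k$. Functions take values in $\k$. The spaces $E,F,G,H,P,U,W$ are finite dimensional vector spaces over $\F=\F_4$. A \emph{point} of $E$ is a one dimensional subspace, and $\mathbb P(E)$ is the set of points.

\subsection{Configurations of subspaces}

\begin{definition}
A \emph{configuration} in $E$ is a finite set $Z$ together with a subspace $W_\omega\subseteq E$ for each $\omega\in Z$. It is \emph{separated} if the $W_\omega$ are distinct. For a subspace $G\subseteq E$, the function $e_G\in\k^Z$ is $1$ at $\omega$ if $G\subseteq W_\omega$, and $0$ otherwise.
\end{definition}

Since $e_Ge_{G'}=e_{G+G'}$, the span
\[
\cP(Z)=\langle e_Gx^j : \dim G\leq j\rangle\subseteq \k^Z[x]
\]
is a graded algebra generated in degree one. If $Z$ is separated, the matrix $(e_{W_\omega}(\omega'))$ is unitriangular in a suitable order. Hence in that case
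\begin{equation}\label{full}
\cP(Z)_j=\k^Zx^j\qquad\text{for }j\geq\dim E.
\end{equation}

Let $V^+(E)$ be the $\k$-vector space with basis $y_0$ and $y_a$ for $a\in\mathbb P(E)$. We call these basis elements \emph{atoms}. Define a linear map
\[
\varphi_0:V^+(E)\to\cP(Z)_1,\qquad \varphi_0(y_0)=x,\quad \varphi_0(y_a)=e_ax .
\]
We put
\[
u=\varphi_0\Big(y_0+3\sum_a y_a\Big),\qquad\text{so that}\qquad u(\omega)=|W_\omega|\,x .
\]
For a point $a$, define the linear form $\ell_a$ on $V^+(E)$ by
\begin{equation}\label{ell}
\ell_a(y_0)=-3,\qquad \ell_a(y_b)=\delta_{ab}\quad (b\in\mathbb P(E)).
\end{equation}

Let $V(E)$ be the span of the $y_a-y_0$. The matrix $(\ell_a(y_b-y_0))=(\delta_{ab}+3)$ is invertible, so the $\ell_a$ restrict to a basis of $V(E)^*$. Let $\cQ(Z)\subseteq\cP(Z)$ be the subalgebra generated by $\varphi_0(V(E))$. We pass to this subalgebra because our construction only produces the linear forms $\ell_a$, and these do not span $V^+(E)^*$. The next lemma shows that nothing is lost in high degrees.

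\begin{lemma}\label{PQ}
Suppose $e_{G_0}=0$ on $Z$ for some subspace $G_0$ of dimension $w$. Then $\cQ(Z)_j=\cP(Z)_j$ for $j\geq w$.
\end{lemma}

\begin{proof}
The functions $1-e_a$ are idempotent. So $\cQ(Z)_j$ contains $x^j$ times any product of at least one and at most $j$ of them. Writing $e_G=\prod_i(1-(1-e_{a_i}))$ for points $a_i$ forming a basis of $G$, we get $(e_G-1)x^j\in\cQ(Z)$ whenever $\dim G\leq j$. Taking $G=G_0$ gives $x^j\in\cQ(Z)$ for $j\geq w$, and the lemma follows.
\end{proof}

\subsection{The cubic identity}

The following counting lemma is from \cite[Lemma 3.1]{Gao}. The proof given here is that of \cite[Lemma 4.5]{Lopatkin}.

\begin{lemma}\label{fano}
Let $f$ be a function, with values in a $\k$-vector space, on the pairs $(v,\psi)\in\F_2^3\times(\F_2^3)^*$ with $\psi(v)=1$. If $\sum_{i=1}^3f(v_i,v_i^*)=0$ for every basis $v_1,v_2,v_3$ with dual basis $v_1^*,v_2^*,v_3^*$, then $f=0$.
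\end{lemma}

\begin{proof}
There are $28$ pairs and $28$ unordered bases. Attach to a basis $B$ the pair $(v_B,\psi_B)=(\sum v_i,\sum v_i^*)$. We have $B=\{\psi_B=1\}\setminus\{v_B\}$, so this is a bijection, and we use it to index bases by pairs.

Let $M$ be the matrix of the linear system. Let $T$ be the matrix whose entry at $(v,\psi),(v',\psi')$ is $1$ if $\psi(v')=\psi'(v)=1$, and $0$ otherwise. The entry of $MT$ at $B,(v',\psi')$ counts the indices $i$ with $v_i^*(v')=\psi'(v_i)=1$. This number is odd, as $\psi'(v')=1$, and it is $3$ exactly when $(v',\psi')=(v_B,\psi_B)$. Thus $MT$ is twice the identity plus the all-ones matrix, and $M$ is invertible.
\end{proof}

\begin{proposition}\label{cubic}
For any configuration $Z$ and any $f,f',f''\in\cQ(Z)_1$, we have
\begin{equation}\label{cubicid}
ff'\,df''=ff''\,df'\qquad\text{in }\Omega^1_{\cQ(Z)}.
\end{equation}
\end{proposition}

\begin{proof}
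For a hyperplane $H\subset E$ consider
\[
\sum_{v\in H}y_{\F v}-\frac14\sum_{v\in E}y_{\F v},
\]
where the zero vector contributes $y_0$. The coefficients add up to zero, so this element lies in $V(E)$. Its image $g_H$ under $\varphi_0$ takes the value $\frac34|W_\omega|x$ if $W_\omega\subseteq H$, and $0$ otherwise. Evaluating on the configuration of all hyperplanes shows that these elements are linearly independent. Hence they form a basis of $V(E)$, and it suffices to prove \eqref{cubicid} for the $g_H$.

We index the $g_H$ by the points $\alpha,\beta,\dots$ of $E^*$. A product of $j$ of them depends only on $j$ and on the span of the indices. We distinguish cases by the dimension of the span of the three indices in \eqref{cubicid}. Dimension one is trivial.

Suppose the indices span a projective line. Let $q$ be the common value of $g_\alpha g_\beta$ for distinct points of this line. For distinct $\alpha,\beta,\gamma$ on the line,
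\[
g_\alpha\,dq=g_\alpha\,d(g_\beta g_\gamma)=q\,dg_\beta+q\,dg_\gamma .
\]
The line has five points, so $q\,dg_\beta$ is a form $\kappa$ that does not depend on $\beta$. Then
\[
2\kappa=g_\alpha\,d(g_\alpha g_\beta)=g_\alpha^2\,dg_\beta+\kappa,
\]
so $g_\alpha^2\,dg_\beta=\kappa$ as well. Both sides of \eqref{cubicid} therefore equal $\kappa$.

Finally, suppose the indices are represented by independent vectors $\alpha_1,\alpha_2,\alpha_3$. Identify their $\F_2$-span with $\F_2^3$. For a pair $(v,\psi)$ as in Lemma \ref{fano}, choose a basis $\beta,\gamma$ of $\ker\psi$ and put
\[
f(v,\psi)=g_\beta g_\gamma\,dg_v-\tfrac13\,d(g_{\alpha_1}g_{\alpha_2}g_{\alpha_3}).
\]
The Leibniz rule gives the hypothesis of Lemma \ref{fano}. So $f=0$, which proves \eqref{cubicid}.
\end{proof}

Given elements $Y_a$ of a $\k$-algebra, indexed by an ordered set, and $I=\{a_0<\dots<a_m\}$, we write
\[
dY_I=dY_{a_0}\wedge\dots\wedge dY_{a_m},\qquad
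\varepsilon_I(Y)=\sum_{k=0}^m(-1)^kY_{a_k}\,dY_{I\setminus\{a_k\}} .
\]

\begin{proposition}[{cf.\ \cite[Lemma 2.2]{Gao}, \cite[Proposition 4.4]{Lopatkin}}]\label{forms}
Let $Q$ be a graded $\k$-algebra generated by elements $Y_a$ of degree one and satisfying \eqref{cubicid}. As a $\k$-vector space, $\Omega^1_Q$ is spanned by $dQ$ and the $\varepsilon_I(Y)$ with $|I|=2$. For $i\geq2$, the space $\Omega^i_Q$ is spanned by the $dY_I$ with $|I|=i$ and the $\varepsilon_I(Y)$ with $|I|=i+1$.
\end{proposition}

\begin{proof}
By \eqref{cubicid}, all Leibniz terms in the differential of a monomial of degree at least three are equal. So each of them is exact. In degree two, $2Y_a\,dY_b=d(Y_aY_b)+(Y_a\,dY_b-Y_b\,dY_a)$. This proves the first claim.

For $f,f',f''\in Q_1$, let $\eta_1,\eta_2,\eta_3$ be the cyclic permutations of $f\,df'\wedge df''$. Differentiating \eqref{cubicid} gives $2\eta_1=\eta_2+\eta_3$, and the cyclic analogues also hold. Hence $\eta_1=\eta_2=\eta_3$, and $f\,df'\wedge df''$ is alternating in its three arguments. It follows that $ff'\,df''\wedge df'''$ is both symmetric and alternating in $f',f''$, so it vanishes. Therefore $\Omega^i_Q$ is spanned by the $dY_I$ and the forms $Y_{a_0}\,dY_{a_1}\wedge\dots\wedge dY_{a_i}$, and the latter are alternating in all indices.
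\end{proof}

\section{Perturbations with a nonzero product}\label{sec:local}

\subsection{Forcing functions into the ring}

The next lemma enlarges a configuration so that prescribed functions acquire prescribed degrees. It also controls the averages of the new elements.

\begin{lemma}\label{extend}
Let $Z$ be a configuration in $E$. Let $\fF$ be a finite nonempty list of elements $f=\bar fx^{\deg f}$, where $\bar f:Z\to\mathbb Q$ and $\deg f\geq1$. Then there are a space $P$, a configuration $Z'$ in $E\oplus P$ and a surjection $\pi:Z'\to Z$ with the properties below. Here we regard $\k^Z$ as a subring of $\k^{Z'}$, we let
\[
\Phi:\k^{Z'}[x]\to\k^Z[x]
\]
be the average over the fibers of $\pi$, and we let $\fn\subseteq\cP(Z')$ be the ideal spanned by the $e_Gx^j$ with $G\not\subseteq E$ and $\dim G\leq j$.
\begin{enumerate}
\item $W_{\omega'}\cap E=W_{\pi(\omega')}$. The number $\dim W_{\omega'}-\dim W_{\pi(\omega')}$ is constant and at least $\max_{f\in\fF}\deg f$. Distinct elements of a fiber have distinct subspaces.
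\item Each $f\in\fF$ is a linear combination of elements $e_Gx^{\deg f}$ with $\dim G=\deg f$ and $G\cap E=0$.
\item $\Phi(\fn)$ is contained in the ideal of $\cP(Z)[\fF]$ generated by $u$ and $\fF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive integers $M$ and $K$ such that all the numbers
\[
c_f(\omega)=M\bar f(\omega)/|W_\omega|^{\deg f}
\]
are even integers of absolute value at most $2K$. Let $U$ be the direct sum of \emph{blocks} $U_{f,k}$ of dimension $\deg f$, for $f\in\fF$ and $1\leq k\leq 2K$. Let $p_{f,k}$ be the projections onto the blocks. Fix a nontrivial additive character $\chi:\F\to\{\pm1\}$, and for $L\in\End(U)$ put
\[
\epsilon_{f,k}(L)=\chi(\tr(p_{f,k}L)).
\]
For uniformly distributed $L$, these signs are independent and uniformly distributed.

Put $P=U\oplus U$. Let $Z'$ be the set of triples $(\omega,L,L')$ with $\omega\in Z$, $L\in\End(U)$ and $L'\in\Hom(U,E/W_\omega)$ such that
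\begin{equation}\label{sums}
\sum_k\epsilon_{f,k}(L)=c_f(\omega)\qquad\text{for all }f\in\fF.
\end{equation}
To such a triple attach the subspace
\[
\{(v,Lv,e)\in U\oplus U\oplus E : e+W_\omega=L'v\}.
\]
The projection $\pi$ to $Z$ is surjective, and (1) is clear.

For a linear map $T=(T_1,T_2)$ from a subspace of $U$ to $U\oplus E$, let $\Gamma(T)$ be its graph. Summing over all $T$ with domain $U_{f,k}$, we find
\[
\sum_T\chi(\tr(p_{f,k}T_1))\,e_{\Gamma(T)}(\omega,L,L')=|W_\omega|^{\deg f}\,\epsilon_{f,k}(L).
\]
Indeed, in the nonzero terms $T_1$ is the restriction of $L$, and $T_2$ is any lift of the restriction of $L'$. Summing over $k$ gives $M\bar f$, which proves (2).

For (3), let $G\not\subseteq E$ with $e_G\neq0$. Then $G=(G\cap E)\oplus\Gamma(T)$, where $T$ is defined on a subspace $\overline G\subseteq U$ of dimension $\nu\geq1$. On the fiber over $\omega$, the maps $L$ and $L'$ are independent. Therefore
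\begin{equation}\label{average}
\Phi(e_G)(\omega)=e_{G\cap E}(\omega)\,\big(|W_\omega|/|E|\big)^\nu\cdot\Pr\big[L|_{\overline G}=T_1\big],
\end{equation}
where $L$ is uniformly distributed subject to \eqref{sums}.

For a set $J$ of blocks, let $\epsilon_J$ be the product of the corresponding signs, and let $\mu_J(\omega)$ be its mean subject to \eqref{sums}. By Fourier expansion in the signs, the density of $L$ with respect to the uniform distribution on $\End(U)$ is $\sum_J\mu_J(\omega)\epsilon_J$. The character $\epsilon_J$ is trivial on $\{L:L|_{\overline G}=0\}$ only if every block in $J$ lies in $\overline G$. So the probability in \eqref{average} is a linear combination, with coefficients independent of $\omega$, of the $\mu_J(\omega)$ for such $J$.

Suppose $J$ contains $j_f$ blocks belonging to $f$. Then $\sum_f j_f\deg f\leq\nu$. By symmetry, $\mu_J$ is the product over $f$ of $\binom{2K}{j_f}^{-1}$ times the $j_f$-th elementary symmetric function of the signs $\epsilon_{f,k}$. Every power sum of these signs is $c_f$ or $2K$. By Newton's identities, the factor for $f$ is a polynomial in $c_f$ of degree at most $j_f$.

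Hence $\Phi(e_Gx^{\dim G})$ is a linear combination of elements
\[
e_{G\cap E}\,x^{\dim (G\cap E)}\cdot u^{i}\prod_f f^{i_f},\qquad i+\sum_f i_f\deg f=\nu .
\]
As $\nu\geq1$, this proves (3).
\end{proof}

The polynomial dependence of the moments on $c_f$ is a standard symmetrization argument, familiar for instance from \cite{Grigoriev}.

\subsection{The local model}

Fix $w\geq2$. For a configuration $Z$, let
\[
\cD(Z)=\langle e_Gx^j : w\leq\dim G\leq j\rangle ,
\]
which is an ideal of $\cP(Z)$.

\begin{theorem}\label{local}
Let $m\geq1$, and let $a_0,\dots,a_m$ be distinct points spanning a space $F_0$. Then there exist
\begin{itemize}
\item a space $F\supseteq F_0$ and a separated configuration $Z$ in $F$ with $\dim W_\omega\geq w$ for all $\omega$,
\item linear maps $\varphi_1,\dots,\varphi_m:V^+(F)\to\k^Zx^w$,
\item a linear form $\lambda$ on $\k^Zx^{mw+1}$,
\end{itemize}
with the following properties, for all $\xi,\xi',\xi_0,\dots,\xi_m\in V^+(F)$.
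\begin{enumerate}
\item If $0\leq i,j\leq m$ and $(i,j)\neq(0,0)$, then
\[
\varphi_i(\xi)\varphi_j(\xi')+\varphi_j(\xi)\varphi_i(\xi')\in\cD(Z).
\]
\item $\lambda$ vanishes on $\cP(Z)_{mw+1}$.
\item If $1\leq i_1,\dots,i_m\leq m$ are not distinct, then $\lambda$ vanishes on $\varphi_0(\xi_0)\varphi_{i_1}(\xi_1)\cdots\varphi_{i_m}(\xi_m)$. Moreover,
\[
\lambda\big(\varphi_0(\xi_0)\varphi_1(\xi_1)\cdots\varphi_m(\xi_m)\big)=\det\big(\ell_{a_k}(\xi_i)\big)_{0\leq k,i\leq m}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first write down a configuration that satisfies (2) and (3). We then enlarge it $m+1$ times to obtain (1), and check that (2) survives.

\smallskip
\noindent\emph{Step 1: the initial configuration.} Let $Z_0$ be the set of tuples $(s_0,\dots,s_m,n)$ with $s_i\in\{0,\dots,m,\infty\}$ and $n\in\{0,\dots,m\}$. The attached subspace is $a_{s_0}$, where $a_\infty=0$. We call $s=(s_1,\dots,s_m)$ the \emph{state}. Put
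\[
h=nx^w,\qquad \varphi_i(\xi)=\ell_{a_{s_i}}(\xi)\,h\quad(1\leq i\leq m),
\]
where $\ell_{a_\infty}=0$. This formula defines $\varphi_i$ on $V^+(F)$ for any $F\supseteq F_0$. It gives $\varphi_i(y_b)=0$ for points $b\not\subseteq F_0$.

Write $\delta_k$ for evaluation at $k$. Let $\Delta=\frac1{m!}\sum_n(-1)^{m-n}\binom mn\delta_n$, so that $\Delta(n^k)=0$ for $k<m$ and $\Delta(n^m)=1$. Define a linear form on $\k^{Z_0}x^{mw+1}$ by
\[
\lambda_0=\sum_{\rho}\sgn(\rho)\,(\delta_{\rho(0)}-4\delta_\infty)\otimes(\delta_{\rho(1)}-\delta_\infty)\otimes\dots\otimes(\delta_{\rho(m)}-\delta_\infty)\otimes\Delta ,
\]
where $\rho$ runs over the permutations of $\{0,\dots,m\}$. By \eqref{ell}, the form $\delta_k-4\delta_\infty$ in the variable $s_0$ sends the coefficient of $\varphi_0(\xi)$ to $\ell_{a_k}(\xi)$, and it kills the coefficient of $u$. Also, $\lambda_0$ kills any function that is independent of one of $s_1,\dots,s_m$. This gives (3) for $\lambda_0$.

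Let $\fF_1$ consist of $h$ and all the elements in (1) for which $\xi,\xi'$ are atoms of $F_0$. Let $B_0$ be the algebra generated by $\cP(Z_0)$, $h$ and all the $\varphi_i(\xi)$. Let $T_0\supseteq B_0$ be the algebra generated by $\cP(Z_0)$, $h$ and all functions of the state, the latter in degree zero. We claim that
\begin{equation}\label{base}
\lambda_0\text{ vanishes on the part of degree $mw+1$ of }\ \cP(Z_0)+(u,\fF_1)B_0+(u,h^{m+1})T_0 .
\end{equation}

In degree $mw+1$, the ring $T_0$ is spanned by elements $c(s)h^kf$ with $k\leq m$ and $f\in\cP(Z_0)$. The factor $\Delta$ kills these unless $k=m$, in which case $f$ is linear. This takes care of $\cP(Z_0)$ and $(u,h^{m+1})T_0$, and so also of $uB_0$.

A monomial in $h$ and the $\varphi_i(\xi)$, $0\leq i\leq m$, of degree $mw+1$ has at most $m$ factors of degree $w$. If $\lambda_0$ does not kill it, it must involve each of $s_1,\dots,s_m$. So it has the form $\varphi_0(\xi_0)\cdots\varphi_m(\xi_m)$. Thus $\lambda_0$ kills $hB_0$. Since the determinant is alternating, $\lambda_0$ also kills the multiples in $B_0$ of the other elements of $\fF_1$. This proves \eqref{base}.

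\smallskip
\noindent\emph{Step 2: the first $m$ enlargements.} For $g=1,\dots,m$, apply Lemma \ref{extend} to $Z_{g-1}$ and $\fF_g$. We get a configuration $Z_g$ in a space $F_g\supseteq F_{g-1}$, an averaging map $\Phi_g$ and an ideal $\fn_g$. Define the next list by
\[
\fF_{g+1}=\big(\varphi_i(y)\,\varphi_0(y_b)\ :\ 1\leq i\leq m,\ \ y\text{ an atom of }F_0,\ \ b\in\mathbb P(F_g)\setminus\mathbb P(F_{g-1})\big).
\]
All these elements have rational values.

\smallskip
\noindent\emph{Step 3: the last enlargement.} Split $Z_m$ according to the state. For each state $s$, apply Lemma \ref{extend} to the corresponding part of $Z_m$ and the restriction of $\fF_{m+1}$, using a separate space $P_s$. Let $Z$ be the disjoint union of the resulting configurations. It lies in
\[
F=F_m\oplus\bigoplus_sP_s .
\]
Let $\Phi_{m+1}$ be the average over the fibers of $Z\to Z_m$, and put
\[
\lambda=\lambda_0\circ\Phi_1\circ\dots\circ\Phi_{m+1}.
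\]
The point of this step is that, for $G\not\subseteq F_m$, the function $e_G$ is supported on at most one state.

The form $\lambda$ agrees with $\lambda_0$ on $\k^{Z_0}x^{mw+1}$, so (3) holds. Since $h\in\fF_1$, Lemma \ref{extend}(1) gives $\dim W_\omega\geq w$.

The subspace $W_\omega$ determines the state, as it lies in $F_m\oplus P_s$ and not in $F_m$. It determines $s_0$ through $W_\omega\cap F_0$. It determines $n$ by Lemma \ref{extend}(2) applied to $h$. So it determines the image of $\omega$ in $Z_0$, and then $\omega$ itself by Lemma \ref{extend}(1). Thus $Z$ is separated.

\smallskip
\noindent\emph{Step 4: proof of (1).} By Lemma \ref{extend}(2), the lists $\fF_1,\dots,\fF_m$ lie in $\cD(Z)$. So does $\fF_{m+1}$. Indeed, the expression obtained for one state uses only subspaces $G\subseteq F_m\oplus P_s$ with $G\not\subseteq F_m$. It therefore vanishes on the other states, and we can add these expressions.

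It suffices to check (1) on atoms. If both atoms belong to $F_0$, the element is in $\fF_1$. Otherwise it is zero, or it equals $\varphi_i(y)\varphi_0(y_b)$ with $i\geq 1$, $y$ an atom of $F_0$ and $b\not\subseteq F_0$. If $b\subseteq F_m$, this product is in one of $\fF_2,\dots,\fF_{m+1}$. If $b\not\subseteq F_m$, then $e_b$ is supported on at most one state. The product is then a scalar multiple of $h\varphi_0(y_b)$, which lies in $\cD(Z)$ because $h$ does.

\smallskip
\noindent\emph{Step 5: proof of (2).} For $0\leq g\leq m$, let $B_g$ and $T_g$ be the algebras generated by $\cP(Z_g)$ together with $B_0$ and $T_0$, respectively. Define ideals
\[
J_g=(u,\fF_{g+1})B_g,\qquad N_g=(u,\,h^{m-g}\fF_{g+1})T_g .
\]
By Lemma \ref{extend}(1), the elements $u$ of $Z_0,\dots,Z_m$ agree up to nonzero constants, so there is no ambiguity in this notation.

Let $1\leq g\leq m$. The map $\Phi_g$ is $\k^{Z_{g-1}}[x]$-linear, and $\cP(Z_g)=\cP(Z_{g-1})+\fn_g$. By Lemma \ref{extend}(3),
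\[
\Phi_g(\fn_gB_g)\subseteq(u,\fF_g)B_{g-1},\qquad \Phi_g(\fn_gT_g)\subseteq(u,\fF_g)T_{g-1}.
\]
In particular $\Phi_g(B_g)\subseteq B_{g-1}$ and $\Phi_g(T_g)\subseteq T_{g-1}$. The list $\fF_{g+1}$ lies both in $\fn_gB_g$ and in $h\,\fn_gT_g$. It follows that
\[
\Phi_g(\cP(Z_g))\subseteq\cP(Z_{g-1})+J_{g-1},\qquad \Phi_g(J_g)\subseteq J_{g-1},\qquad \Phi_g(N_g)\subseteq N_{g-1}.
\]

In the last enlargement, Lemma \ref{extend}(3) applies on each state separately. Since $T_m$ contains all functions of the state, we get
\[
\Phi_{m+1}(\cP(Z))\subseteq\cP(Z_m)+N_m .
\]
Combining these inclusions,
\[
\Phi_1\cdots\Phi_{m+1}(\cP(Z))\subseteq\cP(Z_0)+J_0+N_0 .
\]
Every element of $\fF_1$ is divisible by $h$ in $T_0$, so $N_0\subseteq(u,h^{m+1})T_0$. Now (2) follows from \eqref{base}.
\end{proof}

\begin{remark}\label{embed}
Up to isomorphism there are only finitely many tuples $(F_0;a_0,\dots,a_m)$ for a given $m$. So $\dim F$ can be bounded in terms of $m$ and $w$ alone.

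If $F$ is embedded in a larger space $E$, we extend $\varphi_1,\dots,\varphi_m$ by zero on the new atoms. Both $\varphi_0$ and the $\ell_{a_k}$ vanish on these atoms, and $e_G=0$ on $Z$ for $G\not\subseteq F$. So the theorem remains true for elements of $V^+(E)$, and $\cP(Z)$ and $\cD(Z)$ do not change.
\end{remark}

\section{A singular variety with torsion free forms}\label{sec:global}

Fix $d\geq1$, and put $w=2d+3$ and $S=\k[t_1,\dots,t_{d-1}]$. Let $E$ be a space of large dimension $r$, and order $\mathbb P(E)$.

\subsection{Assembling the local models}

A \emph{label} is a pair $\sigma=(I,\Pi)$, where $I\subseteq\mathbb P(E)$ and $\Pi\subseteq\{1,\dots,d-1\}$ satisfy
\[
|I|=m+1\geq2,\qquad |\Pi|\in\{m-1,m\}.
\]
In particular $m\leq d$. For each label take a copy $(F_\sigma,Z_\sigma,\varphi_{\sigma,i},\lambda_\sigma)$ of the model in Theorem \ref{local}, for the points of $I$ in increasing order.

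\begin{lemma}\label{place}
For $r$ large, the inclusions of the spans $\langle I\rangle$ in $E$ extend to embeddings $F_\sigma\subseteq E$ such that $\dim(F_\sigma\cap F_{\sigma'})<w$ for $\sigma\neq\sigma'$. Moreover, some subspace of $E$ of dimension $w$ lies in no $F_\sigma$.
\end{lemma}

\begin{proof}
Below, the implied constants depend only on $d$. There are $O(4^{r(d+1)})$ labels, and by Remark \ref{embed} we may assume $\dim F_\sigma=O(1)$.

We embed the $F_\sigma$ one at a time. Write $F_\sigma=\langle I\rangle\oplus C$ and choose $\iota:C\to E$ uniformly at random. If $A\subseteq E$ has dimension $O(1)$, the probability that $\dim\iota^{-1}(A)\geq k$ is $O(4^{-kr})$ for $k\leq d+2$. Apply this with $k=1$ and $A=\langle I\rangle$. Apply it also with $k=d+2$ and $A=\langle I\rangle+F_{\sigma'}$, for each earlier label $\sigma'$. The total probability is $O(4^{-r})$. So some $\iota$ gives an embedding with
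\[
\dim(F_\sigma\cap F_{\sigma'})\leq\dim\langle I\rangle+(d+1)\leq 2d+2
\]
for all earlier $\sigma'$.

Finally, $E$ has at least $4^{w(r-w)}$ subspaces of dimension $w$, and only $O(4^{r(d+1)})$ of them lie in some $F_\sigma$.
\end{proof}

Fix such embeddings. Let $Z$ be the disjoint union of the $Z_\sigma$, and put $Q=\cQ(Z)$. We extend functions on $Z_\sigma$ by zero. We also regard $\lambda_\sigma$ as a form on $\k^Zx^{mw+1}$, by restriction of functions to $Z_\sigma$.

A subspace of $F_\sigma$ of dimension at least $w$ lies in no other $F_{\sigma'}$. So $Z$ is separated and $\cD(Z_\sigma)\subseteq\cP(Z)$. Lemma \ref{PQ}, equation \eqref{full} and Theorem \ref{local}(2) now give
\begin{equation}\label{Qfacts}
\cD(Z_\sigma)\subseteq Q,\qquad Q_j=\k^Zx^j\ \ (j\geq r),\qquad \lambda_\sigma(Q_{mw+1})=0 .
\end{equation}

Let $(\xi_a)$ be the basis of $V(E)$ dual to $(\ell_a)$. For $\sigma=(\{a,b\},\emptyset)$ and $\xi\in V(E)$, Theorem \ref{local}(3) gives
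\[
\lambda_\sigma\big(\varphi_0(\xi)\varphi_{\sigma,1}(\xi_b)\big)=\pm\ell_a(\xi).
\]
Hence $\varphi_0$ is injective on $V(E)$, and the $\varphi_0(\xi_a)$ form a basis of $Q_1$.

\subsection{The ring $R$}

For a label $\sigma=(I,\Pi)$, let $\tau_{\sigma,1},\dots,\tau_{\sigma,m}$ be the variables $t_j$ with $j\in\Pi$, in increasing order, preceded by the constant $1$ if $|\Pi|=m-1$. Put
\begin{equation}\label{Y}
Y_a=\varphi_0(\xi_a)+\sum_\sigma\sum_{i=1}^m\tau_{\sigma,i}\,\varphi_{\sigma,i}(\xi_a)\ \in S^Z[x],
\end{equation}
and
\[
\widehat R=S\ \oplus\ \bigoplus_aSY_a\ \oplus\ \prod_{j\geq2}(S\otimes_\k Q_j)\ \subseteq S^Z[[x]].
\]

\begin{lemma}\label{ring}
$\widehat R$ is a subring containing $x^rS^Z[[x]]$. Its associated graded ring for the order in $x$ is $S\otimes_\k Q$.
\end{lemma}

\begin{proof}
Terms of \eqref{Y} with different labels have disjoint supports. So Theorem \ref{local}(1) and \eqref{Qfacts} give
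\[
Y_aY_b-\varphi_0(\xi_a)\varphi_0(\xi_b)\in S\otimes Q_{\geq w}.
\]

For $i\geq 1$ and $\xi,\xi',\xi''\in V(E)$, consider the class of $\varphi_{\sigma,i}(\xi)\varphi_0(\xi')\varphi_0(\xi'')$ in $\k^Z[x]/Q$. It is alternating in $\xi,\xi'$ by Theorem \ref{local}(1), and it is symmetric in $\xi',\xi''$. Hence it is zero. Since $Q$ is generated in degree one, we get $Y_aQ_j\subseteq S\otimes Q_{\geq j+1}$ for $j\geq2$.

Thus $\widehat R$ is a ring. The other assertions follow from \eqref{Qfacts} and the independence of the $\varphi_0(\xi_a)$.
\end{proof}

Choose distinct rational numbers $c_\omega$ for $\omega\in Z$. Put $\overline R=S[z]$ and $\gamma=\prod_\omega(z-c_\omega)$. The substitutions $z=c_\omega+x$ map $\overline R$ to $S^Z[[x]]$. They induce isomorphisms
\[
\overline R/\gamma^N\overline R\cong S^Z[x]/(x^N)\qquad\text{for all }N.
\]

\begin{definition}
Let $R\subseteq\overline R$ be the preimage of $\widehat R$.
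\end{definition}

The ring $R$ contains the ideal $\fa=\gamma^r\overline R$, and hence the polynomial ring $A=S[\gamma^r]$. Since $\overline R$ is finite and free over $A$, the ring $R$ is an affine domain of dimension $d$, finite over $A$, with normalization $\overline R$. For the filtration $R^{(j)}=R\cap\gamma^j\overline R$, Lemma \ref{ring} gives
\[
\gr R=S\otimes_\k Q .
\]

\subsection{Computing the forms}

Let $\cG^N\subseteq\Omega^p_R$ be the span of the forms $f_0\,df_1\wedge\dots\wedge df_p$ with $f_i\in R^{(j_i)}$ and $\sum j_i\geq N$. Define $\overline\cG^N\subseteq\Omega^p_{\overline R}$ in the same way, using the ideals $\gamma^j\overline R$. The quotient $\Omega^p_{\overline R}/\overline\cG^N$ is a finite free $S$-module. It consists of the $p$-forms in $x,t_1,\dots,t_{d-1}$ with coefficients in $\k^Z$, modulo those of weight at least $N$. Here $x$ and $dx$ have weight one, and the $t_j$ and $dt_j$ have weight zero.

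\begin{proposition}\label{split}
Let $0\leq p\leq d$ and $N>dw+1$. Then the map
\[
\Omega^p_R/\cG^N\longrightarrow\Omega^p_{\overline R}/\overline\cG^N
\]
is injective, and its cokernel is a finite projective $S$-module.
\end{proposition}

\begin{proof}
Let $(f_\mu)$ be the family consisting of $1$, the $Y_a$, and bases of $Q_j$ for $2\leq j<N$. Lift these elements to $R$ modulo $x^N$, and keep the same names. Write $dt_L=\bigwedge_{j\in L}dt_j$. We call the following forms \emph{standard}, whenever they have exterior degree $p$:
\begin{equation}\label{standard}
f_\mu\,dt_L,\qquad df_\mu\wedge dt_L\ \ (f_\mu\neq1),\qquad dY_I\wedge dt_L,\qquad \varepsilon_I(Y)\wedge dt_L\qquad(|I|\geq2).
\end{equation}

The graded object $\gr_\cG\Omega^\bullet_R$ is a commutative differential graded algebra generated by $\gr R$. So $\gr_\cG\Omega^p_R$ is a quotient of
\[
\Omega^p_{S\otimes Q}=\bigoplus_i\Omega^i_Q\otimes_\k\Omega^{p-i}_S .
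\]
By Propositions \ref{cubic} and \ref{forms}, the standard forms generate $\Omega^p_R/\cG^N$ over $S$.

A map of finite free $S$-modules that is injective over every residue field of $S$ is split injective. So it suffices to prove that, for each residue field $\kappa$ of $S$, the standard forms are linearly independent in $(\Omega^p_{\overline R}/\overline\cG^N)\otimes_S\kappa$.

For a label $\sigma=(I,\Pi)$ we define an $S$-linear map
\[
\Lambda_\sigma:\Omega^p_{\overline R}/\overline\cG^N\to\Omega^{p-1}_S .
\]
Write the part of weight $mw+1$ of a form as $\frac{dx}{x}\wedge\eta+\eta'$, where $\eta$ and $\eta'$ do not involve $dx$. Then apply $\lambda_\sigma$ to the coefficients of $\eta$. The map $\Lambda_\sigma$ commutes with multiplication on the right by forms in $\Omega_S^\bullet$. It kills the first type of form in \eqref{standard}. By \eqref{Qfacts} it also kills the second, since the part of degree $mw+1$ of each $f_\mu$ lies in $Q_{mw+1}$.

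We now evaluate $\Lambda_\sigma$ on the other two types, dropping $\sigma$ from the subscripts of $\tau$ and $\varphi$. Put
\[
\tau_0=1,\qquad \vartheta_0=\frac{dx}x,\qquad \vartheta_i=d\tau_i+w\tau_i\frac{dx}x\quad(1\leq i\leq m).
\]
On $Z_\sigma$ we have
\[
Y_a=\sum_{i=0}^m\tau_i\varphi_i(\xi_a),\qquad dY_a=\sum_{i=0}^m\varphi_i(\xi_a)\,\vartheta_i .
\]
So for $|I'|\leq d+1$, the coefficients of $dY_{I'}$ and $\varepsilon_{I'}(Y)$ involve products of $|I'|$ factors $\varphi_i(\xi_a)$. Since $w>d+1$, such a product has degree $mw+1$ only if $|I'|=m+1$ and exactly one factor has $i=0$. For $|I'|=m+1$, the determinant in Theorem \ref{local}(3) formed from the $\xi_a$ with $a\in I'$ is $1$ if $I'=I$, and $0$ otherwise. Hence $\Lambda_\sigma$ kills $dY_{I'}$ and $\varepsilon_{I'}(Y)$ for $I'\neq I$.

For $I'=I$, applying $\lambda_\sigma$ to the parts of weight $mw+1$ gives, respectively,
\[
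(m+1)!\;\vartheta_0\wedge\dots\wedge\vartheta_m\qquad\text{and}\qquad (m+1)!\sum_{i=0}^m(-1)^i\tau_i\,\vartheta_0\wedge\dots\widehat{\vartheta_i}\dots\wedge\vartheta_m .
\]
Taking the components along $dx/x$, we obtain
\begin{align}
\Lambda_\sigma(dY_I)&=(m+1)!\;d\tau_1\wedge\dots\wedge d\tau_m,\label{LA}\\
\Lambda_\sigma(\varepsilon_I(Y))&=(m+1)!\,(w-1)\sum_{i=1}^m(-1)^{i-1}\tau_i\,d\tau_1\wedge\dots\widehat{d\tau_i}\dots\wedge d\tau_m .\label{LB}
\end{align}

Suppose now that a $\kappa$-linear combination of the standard forms vanishes. Collect its terms of the last two types as
\[
\sum_I\big(dY_I\wedge\alpha_I+\varepsilon_I(Y)\wedge\beta_I\big).
\]
Here $\alpha_I$ and $\beta_I$ lie in the exterior algebra over $\kappa$ on $dt_1,\dots,dt_{d-1}$. If $|I|=m+1$, they have degrees $p-m-1$ and $p-m$.

First take $|\Pi|=m-1$. Then $\tau_1=1$, so \eqref{LA} is zero and \eqref{LB} is a nonzero multiple of $dt_\Pi$. Thus $dt_\Pi\wedge\beta_I=0$ for every such $\Pi$. This product has degree $p-1\leq d-1$, so $\beta_I=0$.

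Next take $|\Pi|=m$. By \eqref{LA}, we get $dt_\Pi\wedge\alpha_I=0$ for every such $\Pi$. This product also has degree $p-1$, so $\alpha_I=0$.

Only the first two types remain. For each $L$, the coefficient of $dx\wedge dt_L$ is a linear combination of the $\partial f_\mu/\partial x$ that vanishes modulo $x^{N-1}$. The initial forms of the $f_\mu$ are linearly independent, and $\kappa$ has characteristic zero. So the coefficients of the $df_\mu\wedge dt_L$ vanish. The same independence then shows that the coefficients of the $f_\mu\,dt_L$ vanish.
\end{proof}

\begin{example}
For $d=2$ there is one parameter $t$, and there are three kinds of labels.
\begin{itemize}
\item The label $(\{a,b\},\emptyset)$ detects $(Y_a\,dY_b-Y_b\,dY_a)\wedge dt$.
\item The label $(\{a,b\},\{1\})$ detects $dY_a\wedge dY_b$.
\item The label $(\{a,b,c\},\{1\})$ detects the cyclic form displayed in the introduction.
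\end{itemize}
Only the last kind needs Theorem \ref{local} with more than one perturbation.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
We have $R/R^{(1)}=S$ and $(R^{(1)})^r\subseteq\fa\subseteq R^{(1)}$. So the closed set $V(\fa)\subseteq\operatorname{Spec}R$, with its reduced structure, is $\mathbb A^{d-1}$. Away from this set, $R$ agrees with $\overline R$. Each point of the set has $|Z|>1$ preimages in the normalization. This proves (1).

Let $0\leq p\leq d$, and let $\eta$ be in the kernel of $\Omega^p_R\to\Omega^p_{\overline R}$. By Proposition \ref{split}, $\eta\in\cG^N$ for all $N$. Since $R^{(kr)}\subseteq\fa^k$ and $d(\fa^{k+1})\subseteq\fa^k\Omega^1_R$, we have
\[
\cG^N\subseteq\fa^k\Omega^p_R\qquad\text{for }N\geq(p+1)(k+1)r .
\]
By Krull's intersection theorem, $\eta$ is killed by an element of $1+\fa$. It is also killed by a power of $\fa$, because $R\to\overline R$ is an isomorphism away from $V(\fa)$. Hence $\eta=0$, and we have an exact sequence
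\[
0\to\Omega^p_R\to\Omega^p_{\overline R}\to M\to0 .
\]

For $f\in\overline R$ we have $\gamma^rf\in R$ and
\[
\gamma^{2r}f\,dz=\gamma^rf\,d(\gamma^rz)-\gamma^rfz\,d(\gamma^r).
\]
So the image of $\Omega^p_R$ contains $\overline\cG^N$ for large $N$. Thus $M$ is the cokernel in Proposition \ref{split}, and it is projective over $S$.

The ring $A$ is a polynomial ring in one variable over $S$, so $M$ has projective dimension at most one over $A$. Since $\Omega^p_{\overline R}$ is free over $A$, the module $\Omega^p_R$ is projective over $A$. It has positive rank, and $R$ is a domain finite over the polynomial ring $A$. Therefore $\Omega^p_R$ is a maximal Cohen--Macaulay $R$-module. It is torsion free, being a submodule of $\Omega^p_{\overline R}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Localize $R$ at a $\k$-rational point of its singular locus. This gives a counterexample which is a domain essentially of finite type.

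The completion of this local ring is a reduced analytic algebra of dimension $d$, and it is not regular. Its universally finite modules of $p$-forms are the completions of the $\Omega^p_R$ (see \cite{Kunz}). So they are maximal Cohen--Macaulay, and hence torsion free, for $0\leq p\leq d$.
\end{proof}

\begin{remark}\label{open}
The singular locus of $R$ has codimension one, and no effort has been made to keep the embedding dimension small. For $d\geq2$ we do not know whether Conjecture \ref{conj} holds for normal rings, or for Gorenstein rings. The first open case of the normal version is whether a singular normal surface can have torsion free $\Omega^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arapura} D. Arapura, \emph{Smoothable varieties with torsion free canonical sheaf}, Manuscripta Math. (1989).

\bibitem{Bassein} R. Bassein, \emph{On smoothable curve singularities: local methods}, Math. Ann. \textbf{230} (1977), 273--277.

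\bibitem{Berger63} R. Berger, \emph{Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z. \textbf{81} (1963), 326--354.

\bibitem{BergerReport} R. W. Berger, \emph{Report on the torsion of the differential module of an algebraic curve}, in Algebraic Geometry and its Applications, Springer, 1994, 285--303.

\bibitem{CGW} G. Corti\~nas, S. C. Geller and C. A. Weibel, \emph{The Artinian Berger conjecture}, Math. Z. \textbf{228} (1998), 569--588.

\bibitem{Gao} Y. Gao, \emph{Counterexamples to Berger's conjecture and its Artinian analogue}, arXiv:2612.33754.

\bibitem{Graf} P. Graf, \emph{The generalized Lipman--Zariski problem}, arXiv:1405.1244.

\bibitem{Grigoriev} D. Grigoriev, \emph{Complexity of Positivstellensatz proofs for the knapsack}, Comput. Complexity \textbf{10} (2001), 139--154.

\bibitem{Hubl} R. H\"ubl, \emph{A note on the torsion of differential forms}, Arch. Math. (Basel) \textbf{54} (1990), 142--145.

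\bibitem{HuhWang} J. Huh and B. Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem{HMM} C. Huneke, S. Maitra and V. Mukundan, \emph{Torsion in differentials and Berger's conjecture}, Res. Math. Sci. \textbf{8} (2021), Paper No. 60.

\bibitem{Kunz} E. Kunz, \emph{K\"ahler Differentials}, Vieweg, Braunschweig, 1986.

\bibitem{Lopatkin} V. Lopatkin, \emph{Jets, differential constants and vector fields on fat points: counterexamples to Christophersen's conjecture}, arXiv:2612.44121.

\bibitem{MM} S. Maitra and V. Mukundan, \emph{Valuations and nonzero torsion in module of differentials}, Bull. Sci. Math. \textbf{187} (2023), 103287.

\bibitem{Scheja} G. Scheja, \emph{Differentialmoduln lokaler analytischer Algebren}, Schriftenreihe Math. Inst. Univ. Fribourg 2, 1970.

\bibitem{Ulrich} B. Ulrich, \emph{Torsion des Differentialmoduls und Kotangentenmodul von Kurvensingularit\"aten}, Arch. Math. (Basel) \textbf{36} (1981), 510--523.

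\end{thebibliography}

\end{document}
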